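\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{{\rm X}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\End}{{\rm End}\,}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\sgn}{{\rm sgn}\,}
\newcommand{\ag}{\mathfrak{a}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\oa}{\mathfrak{o}}
\newcommand{\spa}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\delta}

\begin{document}

\title{\Large\bf On the classification of representations\\
of the extended Yangians: a short proof}
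\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arnaudon, Molev and Ragoucy which
classifies the finite-dimensional irreducible representations of the extended
Yangians $\X(\ag)$ of types $B$, $C$ and $D$. The Drinfeld polynomials are
obtained by following the eigenvalues of one diagonal entry of the generator
matrix from a highest vector to its image under a simple reflection. We assume
only the Yang--Baxter equation and standard facts about representations of the
Lie algebra $\ag$. The proof needs no Poincar\'e--Birkhoff--Witt theorem, no low
rank isomorphisms, no induction on the rank and no results on $\Y(\gl_2)$.
\end{abstract}

\section{Introduction}

The finite-dimensional irreducible representations of the Yangian $\Y(\ag)$ of a
simple Lie algebra $\ag$ are labelled by tuples of monic polynomials. This
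theorem of Drinfeld~\cite{d} extends earlier work of Tarasov~\cite{t}; see also
Chari and Pressley~\cite[Chapter~12]{cp}. When $\ag$ is orthogonal or symplectic,
$\Y(\ag)$ is a quotient of the {\it extended Yangian\/} $\X(\ag)$, an algebra
defined by a single $RTT$-relation~\cite{aacfr}. The classification for $\X(\ag)$,
in terms of the $RTT$ generators, is due to Arnaudon, Molev and
Ragoucy~\cite[Theorem~5.16]{amr}.

Their proof uses a Poincar\'e--Birkhoff--Witt theorem for $\X(\ag)$ to identify
$\X(\spa_2)$, $\X(\oa_3)$ and $\X(\oa_4)$ with Yangians of type $A$. It then applies
Tarasov's theorem, derived from an irreducibility criterion for tensor products,
and proceeds by induction on the rank. A second route is to transport Drinfeld's
theorem through the isomorphisms of presentations found by Jing, Liu and
Molev~\cite{jlm} and by Guay, Regelskis and Wendlandt~\cite{grw}. In Drinfeld's
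presentation, Gradov and Ilin~\cite{gi} recently proved the rank one case by an
explicit calculation with powers of the generators. For the orthosymplectic
Yangians, Huang and Lu~\cite{hl} obtain finite-dimensionality from local Weyl
modules and embedding theorems.

Our aim is to prove the theorem of \cite{amr} in full, directly from the defining
relations; see Theorem~\ref{thm:main}. The main step is the construction of the
Drinfeld polynomials. Let $\xi$ be a highest vector, and let $f\in\ag$ be a
negative simple root vector. We attach to $f$ a diagonal entry $a(u)$ of the
generator matrix. One quadratic relation shows that each application of $f$
multiplies a generalized eigenvalue of $a(u)$ by a factor $(u+y+c)/(u+y)$, where
$c$ is fixed. The last nonzero vector $f^m\xi$ is proportional to the image of
$\xi$ under a simple reflection, so the eigenvalue of $a(u)$ on it is another
component of the highest weight. The ratio of the two components is therefore
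$P(u+c)/P(u)$ with $\deg P=m$.

Knowing the degree also shortens the proof of the converse. It is enough to find
highest vectors whose $\ag$-weights are fundamental, and their eigenvalues need
not be calculated. The remaining ingredients are the existence of highest vectors
and the consistency conditions on highest weights. Both come from summing one
family of defining relations.

Several of these ideas have precedents. That lowering operators change generalized
eigenvalues by elementary factors is a principle of the theory of $q$-characters,
which goes back to Knight~\cite{k}. Our Lemma~\ref{lem:key} is an $RTT$ analogue of
a result of Mukhin and Young~\cite{my} on quantum loop algebras; see
\cite[Proposition~3.1(i)]{y}. Eigenvalues on extremal vectors were studied by
Chari~\cite{c}. What we add is the use of this principle, with a reflection, to
prove that the Drinfeld polynomials exist. The reduction of the converse to
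fundamental modules is standard, and we use the same ambient tensor products and
spinor modules as \cite{amr}. Taking kernels of $R$-matrices is the fusion idea of
Kulish, Reshetikhin and Sklyanin~\cite{krs}. The other results of \cite{amr}, on
the structure of $\X(\ag)$ and on the decompositions of the fundamental modules,
are neither used in the proof nor reproved here.

\section{Definitions and preliminaries}

We keep the conventions of \cite{amr}. Let $\ag$ be $\oa_{2n+1}$ or $\spa_{2n}$ with
$n\geqslant1$, or $\oa_{2n}$ with $n\geqslant 2$. These are the types $B$, $C$ and $D$.
Matrix indices run over the set $I=\{-n,\dots,n\}$, from which $0$ is removed in
types $C$ and $D$, and $N=|I|$. Put $\theta_{ij}=\sgn i\cdot\sgn j$ in type $C$ and
$\theta_{ij}=1$ otherwise. Then $\ag\subset\gl_N$ is the span of the elements
$F_{ij}=E_{ij}-\theta_{ij}E_{-j,-i}$.

The elements $F_{11},\dots,F_{nn}$ form a basis of a Cartan subalgebra. Let
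$\ve_1,\dots,\ve_n$ be the dual basis, and set $\ve_{-i}=-\ve_i$ and $\ve_0=0$.
The simple roots are $\alpha_i=\ve_{p_i}-\ve_{q_i}$ for $i=1,\dots,n$, where the
indices $p_i,q_i$, together with constants $d_i$ needed later, are
\[
(p_i,q_i,d_i)=(i-1,\,i,\,1)\quad\text{for}\quad i\geqslant2,\qquad
(p_1,q_1,d_1)=\begin{cases}(0,\,1,\,1/2)&\text{in type }B,\\
(-1,\,1,\,2)&\text{in type }C,\\
(-1,\,2,\,1)&\text{in type }D.\end{cases}
\]
Denote the simple coroots by $h_i$. The fundamental weights are
$\omega_i=-\ve_i-\dots-\ve_n$, except for the {\it spinor weights\/}
$\omega_1=-\frac12(\ve_1+\dots+\ve_n)$ in types $B$ and $D$, and
$\omega_2=\omega_1+\ve_1$ in type $D$.

Let $e_i$ be the standard basis vectors of $\CC^N$ and $e_{ij}$ the matrix units.
Put $\ka=n-1/2$, $n+1$ or $n-1$ in types $B$, $C$ or $D$, respectively, and
\[
R(u)=1-\frac Pu+\frac Q{u-\ka},\qquad
P=\sum_{i,j}e_{ij}\ot e_{ji},\qquad Q=\sum_{i,j}\theta_{ij}\,e_{ij}\ot e_{-i,-j}.
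\]
We have $R_{21}(u)=R_{12}(u)$. We take as known the Yang--Baxter
equation~\cite{zz,ks}
\begin{equation}\label{ybe}
R_{12}(u)\,R_{13}(u+v)\,R_{23}(v)=R_{23}(v)\,R_{13}(u+v)\,R_{12}(u).
\end{equation}

The algebra $\X(\ag)$ is generated by the coefficients of the series
$t_{ij}(u)=\de_{ij}+\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r}$ with $i,j\in I$.
Their matrix $T(u)=\sum e_{ij}\ot t_{ij}(u)$ is subject to the relation
\begin{equation}\label{rtt}
R(u-v)\,T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\,R(u-v).
\end{equation}
Throughout the paper we write $w=u-v$. The entries of \eqref{rtt} are
\begin{equation}\label{rel}
\begin{aligned}
{}[t_{ij}(u),t_{kl}(v)]&=\frac1w\Big(t_{kj}(u)\,t_{il}(v)-t_{kj}(v)\,t_{il}(u)\Big)\\
&-\frac1{w-\ka}\Big(\de_{k,-i}\sum_{r\in I}\theta_{ir}\,t_{rj}(u)\,t_{-r,l}(v)
-\de_{l,-j}\sum_{r\in I}\theta_{jr}\,t_{k,-r}(v)\,t_{ir}(u)\Big).
\end{aligned}
\end{equation}
Denominators may be expanded in powers of $u^{-1}$ or cleared. Once they are
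cleared, our identities involve only finitely many positive powers of $u$ and $v$.
We may then cancel a nonzero polynomial factor, or substitute $u=v+z$ with $z\in\CC$.

By \eqref{rtt}, a module can be twisted by the automorphisms
\begin{equation}\label{aut}
T(u)\mapsto T(u-z)\qquad\text{and}\qquad T(u)\mapsto g(u)\,T(u),
\end{equation}
where $z\in\CC$ and $g(u)\in1+u^{-1}\CC[[u^{-1}]]$. Tensor products of modules are
defined by $t_{ij}(u)\mapsto\sum_k t_{ik}(u)\ot t_{kj}(u)$, and the trivial module
by $T(u)\mapsto1$.

Extend $E_{kl}\mapsto t_{kl}(u)$ to a linear map $Y\mapsto t_Y(u)$ on $\gl_N$.
The coefficient of $u^{-1}$ in \eqref{rel} is the relation
$[t_{ij}^{(1)},t_Y(v)]=t_{[F_{ij},Y]}(v)$. For $X\in\ag$ put
$\widehat X=\frac12t_X^{(1)}$. Since $F_{ij}=-\theta_{ij}F_{-j,-i}$, we get
\begin{equation}\label{equiv}
[\widehat X,t_Y(u)]=t_{[X,Y]}(u),\qquad X\in\ag,\quad Y\in\gl_N.
\end{equation}
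Taking $Y\in\ag$ we see that $X\mapsto\widehat X$ is a homomorphism of Lie algebras.
Thus every $\X(\ag)$-module is an $\ag$-module, and we drop the hat. The twists
\eqref{aut} do not change the action of $\ag$, and on tensor products this action
is the usual one. Note that $t_{ij}^{(1)}$ and $F_{ij}$ have the same commutators
with all elements of $\X(\ag)$.

By \eqref{equiv}, the series $t_{kl}(u)$ has weight $\ve_k-\ve_l$. In particular,
\begin{equation}\label{H}
[H,t_{kl}(u)]=(l-k)\,t_{kl}(u)\qquad\text{for}\qquad H=-\sum_{i=1}^n i\,F_{ii}.
\end{equation}
Elements of the real span of the $F_{ii}$ are diagonalizable with real eigenvalues
in any finite-dimensional $\ag$-module. The {\it top eigenspace\/} of such an element
is the one with the largest eigenvalue.

\section{Representations of the extended Yangians}

\subsection{Highest weight representations}

Let $\la(u)=(\la_i(u))_{i\in I}$ be a tuple of series in $1+u^{-1}\CC[[u^{-1}]]$.
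A nonzero vector $\xi$ of an $\X(\ag)$-module is a {\it highest vector of weight\/}
$\la(u)$ if
\begin{equation}\label{hv}
t_{ij}(u)\,\xi=0\quad\text{for}\quad i<j,\qquad
t_{ii}(u)\,\xi=\la_i(u)\,\xi\quad\text{for}\quad i\in I.
\end{equation}
We do not require that $\xi$ generate the module. The {\it Verma module\/}
$M(\la(u))$ is the module, possibly zero, with one generator $\xi$ and the defining
relations \eqref{hv}.

\begin{lem}\label{lem:span}
If $\xi$ is a highest vector, then $\X(\ag)\,\xi$ is spanned by the vectors
$t_{k_1l_1}^{(r_1)}\cdots t_{k_ml_m}^{(r_m)}\,\xi$ with $m\geqslant0$ and $k_a>l_a$ for all $a$.
\end{lem}

\begin{proof}
Give $t_{kl}^{(r)}$ the degree $r$. By \eqref{rel}, the commutator of generators of
degrees $r$ and $s$ is a combination of monomials of degree less than $r+s$.
By induction on the degree, $\X(\ag)$ is spanned by the monomials in which the
generators with $k>l$ come first, those with $k=l$ next, and those with $k<l$ last.
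Apply these monomials to $\xi$.
\end{proof}

Suppose that $M(\la(u))\ne0$. By the lemma and \eqref{H}, the element $H$ is
diagonalizable on $M(\la(u))$, and $\CC\xi$ is one of its eigenspaces. Every proper
submodule lies in the sum of the other eigenspaces. Hence $M(\la(u))$ has a unique
irreducible quotient $L(\la(u))$, and we say that $L(\la(u))$ {\it exists}.
It is a quotient of every module generated by a highest vector of weight $\la(u)$.

Set $\ka_m=\ka-n+m$. The {\it consistency conditions\/} on $\la(u)$ are
\begin{equation}\label{cons}
\la_{-m}(u+\ka_{m-1})\,\la_m(u)=\la_{-m+1}(u+\ka_{m-1})\,\la_{m-1}(u)
\end{equation}
for $m=2,\dots,n$, and also for $m=1$ in type $B$. They are the conditions of
\cite[Proposition~5.14]{amr}, with the index $i$ of that paper equal to $n-m+1$.

\begin{prop}\label{prop:top}
Let $U$ be a subspace of an $\X(\ag)$-module which is stable under all $t_{ii}(u)$ and
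annihilated by all $t_{ij}(u)$ with $i<j$. Then the coefficients of the series
$t_{ii}(u)$, $i\in I$, commute on $U$. Moreover, \eqref{cons} holds on $U$ with each
$\la_i$ replaced by $t_{ii}$.
\end{prop}

\begin{proof}
All operators will be restricted to $U$. For nonnegative $p,q\in I$ put
\[
A_{pq}=t_{-p,-q}(u)\,t_{pq}(v),\qquad B_{pq}=t_{pq}(v)\,t_{-p,-q}(u),\qquad
A_q=\sum_{r\geqslant q}A_{rq},\qquad B_p=\sum_{r\geqslant p}B_{pr}.
\]
Note that $A_{pq}=0$ for $p<q$ and $B_{pq}=0$ for $p>q$. If $p+q>0$, then
$t_{-p,q}(u)$ annihilates $U$, and \eqref{rel} with $(i,j,k,l)=(-p,-q,p,q)$ becomes
\begin{equation}\label{AB}
(w-\ka)\,(A_{pq}-B_{pq})=B_p-A_q.
\end{equation}
Fix $m\geqslant1$ and sum \eqref{AB} over all $p,q\geqslant m$. This gives
\[
(w-\ka_{m-1})\sum_{q\geqslant m}(A_q-B_q)=0.
\]
As $m$ is arbitrary, $A_m=B_m$ for all $m\geqslant1$. Now \eqref{AB} with $p=q=m$ shows that
$A_{mm}=B_{mm}$, that is, $[t_{-m,-m}(u),t_{mm}(v)]=0$.

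Next let $m\geqslant1$ and $m-1\in I$. Subtract \eqref{AB} for the pair $(p,m)$ from
\eqref{AB} for the pair $(p,m-1)$, and sum over $p\geqslant m$. We obtain
\[
(w-\ka)\,(A_{m-1}-A_{m-1,m-1}-A_m+B_{mm})=(n-m+1)\,(A_m-A_{m-1}),
\]
or equivalently
\[
(w-\ka_{m-1})\,(A_{m-1}-A_m)=(w-\ka)\,(A_{m-1,m-1}-A_{mm}).
\]
Since $\ka_{m-1}\ne\ka$, the substitution $u=v+\ka_{m-1}$ yields the operator form
of \eqref{cons}.

It remains to check the other commutators. If $i<j$ and $i+j\ne0$, then the right
hand side of \eqref{rel} for $[t_{ii}(u),t_{jj}(v)]$ annihilates $U$. If $i\neq0$,
then \eqref{rel} reads $(w-1)[t_{ii}(u),t_{ii}(v)]=0$. Finally, in type $B$ we have
shown that
\[
t_{00}(u-1/2)\,t_{00}(u)=t_{-1,-1}(u-1/2)\,t_{11}(u).
\]
This expresses the operators $t_{00}^{(r)}$ recursively as polynomials in the
commuting coefficients of $t_{-1,-1}(u)$ and $t_{11}(u)$. So they also commute with
each other.
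\end{proof}

\begin{cor}\label{cor:hw}
The weight of any highest vector satisfies \eqref{cons}. Every finite-dimensional
irreducible $\X(\ag)$-module is isomorphic to some $L(\la(u))$.
\end{cor}

\begin{proof}
For the first claim take $U=\CC\xi$ in Proposition~\ref{prop:top}. For the second
take the top eigenspace of $H$, which satisfies the hypotheses by \eqref{H}.
The commuting operators $t_{ii}^{(r)}$ have a common eigenvector in this space.
It is a highest vector, and it generates the module by irreducibility.
\end{proof}

\subsection{Drinfeld polynomials}

The polynomials will be supplied by the following lemma of linear algebra.

\begin{lem}\label{lem:key}
Let $U$ be a finite-dimensional vector space, let $f\in\End U$, and let
$a(u)=1+a_1u^{-1}+a_2u^{-2}+\cdots$ have pairwise commuting coefficients in $\End U$.
Put $b(u)=[a(u),f]$ and suppose that, for a nonzero constant $c$,
\begin{equation}\label{ab}
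[a_1,f]=c\,f,\qquad w\,[a(u),b(v)]=c\,\big(a(u)\,b(v)-a(v)\,b(u)\big).
\end{equation}
If $\xi$ and $f^m\xi$ are nonzero eigenvectors of $a(u)$ with the eigenvalues
$\varphi(u)$ and $\varphi'(u)$, then $\varphi'(u)/\varphi(u)=P(u+c)/P(u)$ for a
monic polynomial $P(u)$ of degree $m$.
\end{lem}

\begin{proof}
Decompose $U=\bigoplus U_\chi$ into the joint generalized eigenspaces of the $a_r$,
labelled by the eigenvalues $\chi(u)$ of $a(u)$. Suppose that the block of $f$ in
$\Hom(U_\chi,U_\psi)$ is nonzero. The left and right multiplications by the $a_r$ are
commuting operators on $\Hom(U_\chi,U_\psi)$, and each has only one eigenvalue.
Each coefficient of \eqref{ab} says that a polynomial in these operators annihilates
the block, so the only eigenvalue of that polynomial is zero. In other words, in
\eqref{ab} we may replace the series $a$ by $\psi$ to the left of $f$ and by $\chi$ to
the right of $f$, and then cancel $f$.

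For $\gamma(u)=\psi(u)-\chi(u)$ this gives $\gamma(u)=c\,u^{-1}+\cdots\ne0$ and
\[
(u-v)\,\gamma(u)\,\gamma(v)=c\,\big(\psi(u)\,\gamma(v)-\psi(v)\,\gamma(u)\big).
\]
Dividing by $\gamma(u)\gamma(v)$, we find that $c\,\psi(u)/\gamma(u)-u$ is a constant.
If we write it as $y+c$, then
\[
\frac{\psi(u)}{\chi(u)}=\frac{u+y+c}{u+y}.
\]
The block of $f^m$ in $\Hom(U_\varphi,U_{\varphi'})$ is nonzero. Hence there is a chain
of $m$ nonzero blocks of $f$ leading from $U_\varphi$ to $U_{\varphi'}$. The product of
the corresponding $m$ factors $u+y$ is the required polynomial.
\end{proof}

\begin{prop}\label{prop:poly}
Let $\xi$ be a highest vector of weight $\la(u)$ in a finite-dimensional
$\X(\ag)$-module $V$, and let $\nu$ be its $\ag$-weight. Then for each $i=1,\dots,n$
there is a monic polynomial $P_i(u)$ of degree $\nu(h_i)$ such that
\begin{equation}\label{dp}
\frac{\la_{p_i}(u)}{\la_{q_i}(u)}=\frac{P_i(u+d_i)}{P_i(u)}.
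\end{equation}
\end{prop}

\begin{proof}
We may assume that $V=\X(\ag)\,\xi$. Write $p=p_i$, $q=q_i$ and $m=\nu(h_i)$, and put
\[
a(u)=t_{qq}(u),\qquad f=F_{qp}.
\]
Let $c=2$ if $p=-q$, which happens only for $i=1$ in type $C$, and let $c=1$ otherwise.
The coefficients of $a(u)$ commute because $q\neq0$. By \eqref{equiv},
\[
b(u)=[a(u),f]=c\,t_{qp}(u)\qquad\text{and}\qquad[a_1,f]=[F_{qq},F_{qp}]=c\,f.
\]

We first find the eigenvalue of $a(u)$ on $f^m\xi$. Let $x^+,h_i,x^-$ be an
$\sll_2$-triple for $\alpha_i$, so that $x^+$ and $x^-$ are multiples of $F_{pq}$ and $f$.
The operator $s=\exp(x^+)\exp(-x^-)\exp(x^+)$ acts in every finite-dimensional
$\ag$-module and permutes the weight spaces by the reflection in $\alpha_i$.
Since $x^+\xi=0$, the vector $f^m\xi$ is a nonzero multiple of $s\,\xi$.
The reflection exchanges $\ve_q$ with $\ve_{q'}$, where $q'=-1$ for $i=1$ in type $B$,
and $q'=p$ in all other cases. The weight spaces of the defining representation of
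$\ag$ are the coordinate lines, so $s\,E_{q'q'}\,s^{-1}=E_{qq}$ in $\gl_N$.
By \eqref{equiv} we then have $s\,t_{q'q'}(u)\,s^{-1}=t_{qq}(u)$ on $V$. Therefore
\begin{equation}\label{ends}
a(u)\,\xi=\la_q(u)\,\xi,\qquad a(u)\,f^m\xi=\la_{q'}(u)\,f^m\xi.
\end{equation}

Next we verify the second relation in \eqref{ab}. If $p\ne-q$, it is just \eqref{rel}
for the commutator $[t_{qq}(u),t_{qp}(v)]$, and we take $U=V$.

Suppose that $(p,q)=(-1,1)$ in type $C$. Let $U\subset V$ be the top eigenspace of
$-(F_{22}+\dots+F_{nn})$. The series $t_{kl}(u)$ with $k>l$ do not raise the eigenvalues
of this element, so $\xi\in U$ by Lemma~\ref{lem:span}. The space $U$ is stable under
$a(u)$ and $f$, and is annihilated by $t_{1r}(u)$ for $r\geqslant2$. The following
calculation on $U$ is a small case of the one in \cite[Lemma~5.13]{amr}. Put
\begin{gather*}
C=[t_{11}(u),t_{1,-1}(v)],\qquad D=t_{11}(u)\,t_{1,-1}(v)-t_{11}(v)\,t_{1,-1}(u),\\
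S=\sum_{r\in I}\theta_{1r}\,t_{1,-r}(v)\,t_{1r}(u).
\end{gather*}
Relation \eqref{rel} with the indices $(1,1,1,-1)$, and with the indices $(1,-r,1,r)$
for $r\geqslant2$, gives
\[
C=\frac Dw+\frac S{w-\ka}\qquad\text{and}\qquad t_{1r}(v)\,t_{1,-r}(u)=\frac S{w-\ka}.
\]
In the sum $S$, the terms with $r\geqslant2$ vanish and those with $r=\pm1$ add up to
$D-C$. Each of the other $n-1$ terms equals $-S/(w-\ka)$. As $\ka=n+1$, it follows that
$S/(w-\ka)=(D-C)/(w-2)$. The formula for $C$ now becomes $(w-1)(wC-2D)=0$.
Hence $wC=2D$, as required.

In all cases, Lemma~\ref{lem:key} and \eqref{ends} provide a monic polynomial $P_i(u)$
of degree $m$ with
\[
\frac{\la_{q'}(u)}{\la_q(u)}=\frac{P_i(u+c)}{P_i(u)}.
\]
This is \eqref{dp}, unless $i=1$ in type $B$. In that case put
$\rho(u)=\la_0(u)/\la_1(u)$. Condition \eqref{cons} with $m=1$ gives
\[
\rho(u)\,\rho(u+1/2)=\frac{\la_{-1}(u)}{\la_1(u)}=\frac{P_1(u+1)}{P_1(u)}.
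\]
This equation determines the coefficients of $\rho(u)\in1+u^{-1}\CC[[u^{-1}]]$
recursively, and $P_1(u+1/2)/P_1(u)$ is a solution. So \eqref{dp} holds here too.
\end{proof}

The $P_i(u)$ are the {\it Drinfeld polynomials\/} of $\xi$. They are unique, since the
ratio of two monic solutions of \eqref{dp} is a periodic rational function.

\subsection{Fundamental representations}

\begin{prop}\label{prop:fund}
For each $i=1,\dots,n$ there is a finite-dimensional $\X(\ag)$-module containing a
highest vector of $\ag$-weight $\omega_i$.
\end{prop}

\begin{proof}
Suppose first that $\omega_i=-\ve_i-\dots-\ve_n$, and put $m=n-i+1$. By \eqref{ybe}, the
assignment $T(u)\mapsto R(u)$ makes $\CC^N$ into an $\X(\ag)$-module. Here $t_{kl}^{(1)}$
acts as $-e_{lk}+\theta_{kl}\,e_{-k,-l}$, so $e_k$ has weight $-\ve_k$. A tensor product of
shifts of this module is the space $(\CC^N)^{\ot m}$ with the action
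\[
T(u)\mapsto R_{01}(u+1)\,R_{02}(u+2)\cdots R_{0m}(u+m),
\]
where $0$ labels the matrix indices of $T(u)$. Again by \eqref{ybe},
\[
R_{k,k+1}(-1)\,R_{0k}(u+k)\,R_{0,k+1}(u+k+1)=R_{0,k+1}(u+k+1)\,R_{0k}(u+k)\,R_{k,k+1}(-1).
\]
Hence the common kernel $W$ of the operators $R_{k,k+1}(-1)$, $1\leqslant k<m$, is a
submodule. These operators are defined because $\ka>0$.

Let $E$ be the span of $e_1,\dots,e_n$. Since $Q$ annihilates $E\ot E$, the operator
$R_{k,k+1}(-1)$ acts on $E^{\ot m}$ as $1+P_{k,k+1}$. Thus $W\cap E^{\ot m}$ is the space
$\Lambda^mE$ of skew-symmetric tensors. Now $E^{\ot m}$ is the top eigenspace of
$-(F_{11}+\dots+F_{nn})$, and the series $t_{kl}(u)$ with $k\leqslant l$ do not lower the
eigenvalues of this element. So they preserve $E^{\ot m}$, and therefore $\Lambda^mE$.
The top eigenspace of $H$ in $\Lambda^mE$ is spanned by $e_i\wedge\dots\wedge e_n$.
By \eqref{H}, this is a highest vector. Its $\ag$-weight is $\omega_i$.

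Now let $\omega_i$ be a spinor weight, so that $\ag=\oa_N$ and $\ka=N/2-1$. We use the
known linear solution of \eqref{rtt}, see \cite[Lemma~5.18]{amr} and
\cite[Proposition~1]{ikk}, and include its verification. Consider the Clifford algebra with
generators $\psi_k$, $k\in I$, and relations $\psi_k\psi_l+\psi_l\psi_k=\de_{k,-l}$.
The irreducible $\oa_N$-module with the highest weight $\omega_i$ is a module over the
even part of this algebra, with $F_{kl}$ acting as $\psi_k\psi_{-l}-\de_{kl}/2$; see
\cite[Lecture~20]{fh}. Let $F$ be the matrix of these operators. Since
$\sum_k\psi_{-k}\psi_k=N/2$, we have $(F+1/2)^2=(N/2)(F+1/2)$, that is,
\[
F^2=\ka F+(N-1)/4.
\]
The commutation relations of $\oa_N$ and the symmetry $F_{kl}=-F_{-l,-k}$ take the form
\[
[F_1,F_2]=[P-Q,F_2],\qquad QF_1=-QF_2,\qquad F_1Q=-F_2Q.
\]
Put $K=(u+F_1)(v+F_2)$ and $K'=(v+F_2)(u+F_1)$. Then
\begin{align*}
K-K'&=[F_1,F_2],\\
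PK-K'P&=w\,(F_1-F_2)P=w\,[P,F_2],\\
QK-K'Q&=[Q,\,(u-F_2)(v+F_2)]=(w-\ka)\,[Q,F_2].
\end{align*}
Hence $R(w)K-K'R(w)=[F_1,F_2]-[P-Q,F_2]=0$. So $T(u)\mapsto1+Fu^{-1}$ extends the action
of $\oa_N$ to $\X(\oa_N)$, and a highest vector for $\oa_N$ satisfies \eqref{hv}.
\end{proof}

\subsection{Classification theorem}

We can now prove \cite[Theorem~5.16]{amr}.

\begin{thm}\label{thm:main}
Any finite-dimensional irreducible representation of $\X(\ag)$ is isomorphic to a module
$L(\la(u))$ such that $\la(u)$ satisfies \eqref{cons} and, for some monic polynomials
$P_1(u),\dots,P_n(u)$,
\[
\frac{\la_{i-1}(u)}{\la_i(u)}=\frac{P_i(u+1)}{P_i(u)},\qquad i=2,\dots,n,
\]
and
\[
\frac{\la_0(u)}{\la_1(u)}=\frac{P_1(u+1/2)}{P_1(u)},\qquad
\frac{\la_{-1}(u)}{\la_1(u)}=\frac{P_1(u+2)}{P_1(u)}\qquad\text{or}\qquad
\frac{\la_{-1}(u)}{\la_2(u)}=\frac{P_1(u+1)}{P_1(u)}
\]
for $\ag=\oa_{2n+1}$, $\spa_{2n}$ or $\oa_{2n}$, respectively. Conversely, for every
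$\la(u)$ with these properties, the module $L(\la(u))$ exists and is finite-dimensional.
\end{thm}

\begin{proof}
The displayed conditions are \eqref{dp}. So the first part follows from
Corollary~\ref{cor:hw} and Proposition~\ref{prop:poly}.

Conversely, let $\la(u)$ satisfy \eqref{cons} and \eqref{dp}. By
Proposition~\ref{prop:poly}, the $j$-th Drinfeld polynomial of the highest vector in
Proposition~\ref{prop:fund} has degree $\omega_i(h_j)=\de_{ij}$. After a shift
\eqref{aut}, its $i$-th polynomial becomes any prescribed $u-z$, while the others remain
equal to $1$. Take one such module for each linear factor of each $P_i(u)$, and form their
tensor product $V$. The empty product is the trivial module.

If $\xi$ and $\eta$ are highest vectors, then $t_{ik}(u)\,\xi\ot t_{kj}(u)\,\eta=0$ unless
$i\geqslant k\geqslant j$. So $\xi\ot\eta$ is a highest vector, and its weight is the
componentwise product of their weights. Hence $V$ contains a highest vector whose weight
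$\mu(u)$ satisfies \eqref{dp} with the given polynomials. It also satisfies \eqref{cons},
by Corollary~\ref{cor:hw}.

Put $g_k(u)=\la_k(u)/\mu_k(u)$. By \eqref{dp}, the $g_k(u)$ coincide for all
$k\geqslant0$ in type $B$, and for all $k\geqslant-1$ in types $C$ and $D$. Then
\eqref{cons} gives $g_{-m}(u)=g_{-m+1}(u)$ for the remaining indices. Thus all $g_k(u)$
are equal to one series $g(u)$. Twisting $V$ by $T(u)\mapsto g(u)\,T(u)$, we obtain a
finite-dimensional module with a highest vector of weight $\la(u)$. Therefore $L(\la(u))$
exists and is a subquotient of this module.
\end{proof}

\begin{remark}
The theorem shows that, up to the twists $T(u)\mapsto g(u)\,T(u)$, the finite-dimensional
irreducible $\X(\ag)$-modules correspond bijectively to $n$-tuples of monic polynomials.
Drinfeld's theorem for $\Y(\ag)$ follows as in \cite[Corollary~5.19]{amr}. That deduction
uses the decomposition of $\X(\ag)$ as the tensor product of $\Y(\ag)$ and a central
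subalgebra \cite[Theorem~3.1]{amr}, which was not needed above.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aacfr} D. Arnaudon, J. Avan, N. Cramp\'e, L. Frappat and E. Ragoucy,
{\it $R$-matrix presentation for super-Yangians $Y(osp(m|2n))$},
J. Math. Phys. {\bf 44} (2003), 302--308.

\bibitem{amr} D. Arnaudon, A. Molev and E. Ragoucy,
{\it On the $R$-matrix realization of Yangians and their representations},
Ann. Henri Poincar\'e {\bf 7} (2006), 1269--1325; arXiv:math/0511481.

\bibitem{c} V. Chari, {\it Braid group actions and tensor products},
Int. Math. Res. Not. (2002), no.~7, 357--382.

\bibitem{cp} V. Chari and A. Pressley, {\it A guide to quantum groups},
Cambridge University Press, 1994.

\bibitem{d} V. G. Drinfeld, {\it A new realization of Yangians and quantized affine algebras},
Soviet Math. Dokl. {\bf 36} (1988), 212--216.

\bibitem{fh} W. Fulton and J. Harris, {\it Representation theory. A first course},
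Springer, 1991.

\bibitem{gi} M. Gradov and A. Ilin,
{\it Finite-dimensional irreducible representations of Yangians}, arXiv:2610.39589.

\bibitem{grw} N. Guay, V. Regelskis and C. Wendlandt,
{\it Equivalences between three presentations of orthogonal and symplectic Yangians},
Lett. Math. Phys. {\bf 109} (2019), 327--379.

\bibitem{hl} B. Huang and K. Lu,
{\it Finite-dimensional irreducible representations of the super Yangians of types $B$ and $D$},
arXiv:2612.03857.

\bibitem{ikk} A. P. Isaev, D. Karakhanyan and R. Kirschner,
{\it Orthogonal and symplectic Yangians and Yang--Baxter $R$-operators}, arXiv:1511.06152.

\bibitem{jlm} N. Jing, M. Liu and A. Molev,
{\it Isomorphism between the $R$-matrix and Drinfeld presentations of Yangian in types
$B$, $C$ and $D$}, Comm. Math. Phys. {\bf 361} (2018), 827--872.

\bibitem{k} H. Knight,
{\it Spectra of tensor products of finite dimensional representations of Yangians},
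J. Algebra {\bf 174} (1995), 187--196.

\bibitem{krs} P. P. Kulish, N. Yu. Reshetikhin and E. K. Sklyanin,
{\it Yang--Baxter equation and representation theory: I},
Lett. Math. Phys. {\bf 5} (1981), 393--403.

\bibitem{ks} P. P. Kulish and E. K. Sklyanin, {\it Solutions of the Yang--Baxter equation},
J. Soviet Math. {\bf 19} (1982), 1596--1620.

\bibitem{my} E. Mukhin and C. A. S. Young,
{\it Affinization of category $\mathcal O$ for quantum groups},
Trans. Amer. Math. Soc. {\bf 366} (2014), 4815--4847.

\bibitem{t} V. O. Tarasov,
{\it Irreducible monodromy matrices for the $R$-matrix of the $XXZ$-model and lattice local
quantum Hamiltonians}, Theor. Math. Phys. {\bf 63} (1985), 440--454.

\bibitem{y} C. A. S. Young, {\it Quantum loop algebras and $\ell$-root operators},
arXiv:1206.6657.

\bibitem{zz} A. B. Zamolodchikov and Al. B. Zamolodchikov,
{\it Factorized $S$-matrices in two dimensions as the exact solutions of certain relativistic
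quantum field theory models}, Ann. Phys. {\bf 120} (1979), 253--291.

\end{thebibliography}

\end{document}
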